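\documentclass[a4paper, 10pt, parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\defs}{\coloneqq}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\intT}{\int_0^T\!\!\int_\Omega}
\newcommand{\intinf}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\W}{W^{1,2}(\Omega)}

\setkomafont{title}{\normalfont\Large}
\title{A short construction of generalized solutions to Keller--Segel systems with heterogeneous logistic sources}
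\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We give a short proof of the theorem of Yan and Fuest on the global generalized solvability of
\[
  \begin{cases}
    u_t = \Delta u - \nabla\cdot(u\nabla v) + \lambda(x)u - \mu(x)u^\kappa,\\
    v_t = \Delta v - v + u
  \end{cases}
\]
under Neumann conditions in smoothly bounded domains of $\R^n$, $n\ge2$, where $\mu\ge0$ may vanish but $\mu^{-s}$ is integrable for some $s>0$.

The three thresholds for $\kappa$ in that theorem turn out to be instances of the exponent condition in the classical energy estimate for the linear heat equation. This one estimate yields both the bound for $\nabla v$ and its strong convergence along the approximation. The proof also admits $v(\cdot,0)\in L^2(\Omega)$ and, for $n\ge3$, the borderline value of $\kappa$.
\end{abstract}

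\section{Introduction}

In the chemotaxis model of Keller and Segel \cite{KS}, cells are attracted by a signal that they produce themselves, and the resulting aggregation may end in a singularity. A natural question is how much cell death is needed to obtain global solutions that remain integrable functions. We consider this question for
\begin{equation}\label{prob}
  \begin{cases}
    u_t = \Delta u - \nabla\cdot(u\nabla v) + \lambda(x)u - \mu(x)u^\kappa & \text{in } \Omega\times(0,\infty),\\
    v_t = \Delta v - v + u & \text{in } \Omega\times(0,\infty),\\
    \partial_\nu u = \partial_\nu v = 0 & \text{on } \partial\Omega\times(0,\infty),\\
    u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0 & \text{in } \Omega,
  \end{cases}
\end{equation}
with cell density $u$, signal concentration $v$ and $\kappa>1$. The rates $\lambda$ and $\mu$ vary over the habitat $\Omega\subset\R^n$, and $\mu$ may have zeros.

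For $\kappa=2$ and positive constant coefficients, smooth data lead to global classical solutions when $n=2$ \cite{OTYM} or when $\mu$ is large \cite{W10}, and global weak solutions exist for every $\mu>0$ \cite{L15}. On the other hand, weak or degenerate damping permits blow-up. See \cite{F20,F21} for parabolic--elliptic variants and the preprint \cite{B26} for the fully parabolic problem.

This motivates the use of generalized solutions. For constant coefficients, they were obtained for $\kappa>2-\frac1n$ by Viglialoro \cite{V16} and for $\kappa>\frac{2n+4}{n+4}$ by Winkler \cite{W19}. Yan and Fuest \cite{YF} enlarged this range for $n\in\{2,3\}$ and allowed $\mu$ to vanish. Their theorem is the subject of this note.

Later, Winkler \cite{W23} treated arbitrary superlinear degradation, and Fuest \cite{F23} gave a shorter route to such results by means of the strong convergence of weighted gradients. These two works concern sources independent of $x$ and use solution concepts in which $\nabla v$ need not be square integrable, so they do not contain the theorem of \cite{YF}. For a two-species system, Ren and Xiang \cite{RX} derive an $L^2$ estimate for the signal gradient by the same route as \cite{YF}. We know of no proof of the full theorem other than the original one.

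\paragraph{Main results.}
Given $n\ge2$ and $s>0$, we put
\[
  \kappa_1\defs\frac{2n(s+1)}{(n+2)s},\qquad
  \kappa_2\defs\frac{2(n-1)s+n}{ns},\qquad
  \kappa_3\defs\frac{2(n+2)s+2n}{(n+4)s}.
\]

\begin{thm}\label{th:main}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth, bounded domain, let $\beta\in(0,1)$ and $s>0$, and assume that
\begin{equation}\label{cond:kappa}
  \kappa>\frac{s+1}{s}
  \qquad\text{and}\qquad
  \kappa\ge\max\bigl\{\kappa_1,\min\{\kappa_2,\kappa_3\}\bigr\}.
\end{equation}
If $\lambda,\mu\in C^\beta(\Ombar)$ are such that $\mu\ge0$ and $\intom\mu^{-s}<\infty$, then for any nonnegative $u_0\in L^1(\Omega)$ and $v_0\in L^2(\Omega)$ there is a global generalized solution of \eqref{prob}, as specified in Definition~\ref{def:sol}.
\end{thm}

\begin{rem}
The hypotheses in \cite[Theorem~1.1]{YF} are $\kappa>\max\{\kappa_1,\min\{\kappa_2,\kappa_3\}\}$ and $v_0\in L^\infty(\Omega)$. The other assumptions and the solution concept are the same as here. Since $\kappa_1\ge\frac{s+1}{s}$, that theorem is contained in Theorem~\ref{th:main}.
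\end{rem}

\begin{rem}
For $n\ge3$ we have $\kappa_1>\frac{s+1}{s}$, so that equality in the second part of \eqref{cond:kappa} is admissible. For instance, let $\kappa=2$ and $\mu(x)=|x|^2\ln\frac{\ure}{|x|}$ in the unit ball. Then $\mu^{-s}$ is integrable exactly for $s\le\frac n2$, and $s=\frac n2$ gives $\kappa_1=\kappa_2=\kappa_3=2$. This example is covered by Theorem~\ref{th:main} but not by \cite{YF}.
\end{rem}

\paragraph{Main ideas.}
The mass balance controls $u$ in $L^\infty_tL^1_x$ and in $L^\kappa_tL^p_x$, where $p=\frac{\kappa s}{s+1}$. The task is to deduce from this that the gradients of approximate signals are bounded and converge strongly in $L^2$.

In \cite{YF}, this takes most of the work. An $L^\infty_tL^r_x$ bound for $v$ is derived from semigroup estimates, auxiliary exponents are selected in four cases, and a further mixed norm of $v$ is estimated \cite[Lemmas~3.3--3.5]{YF}. Strong convergence of $\nabla v$ is then reached through a bound for $v_t$, a compactness argument for $v$ and the convergence of $uv$ \cite[Lemmas~3.7, 3.8 and~4.1]{YF}.

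We replace all these steps by one linear inequality, obtained by interpolating the two bounds for the \emph{source} $u$ before the second equation is used. The energy estimate for the heat equation (cf.\ \cite[Chapter~III, \S2]{LSU}) accepts sources in $L^a_tL^b_x$, $a,b\in(1,\infty)$, whenever
\begin{equation}\label{cond:ab}
  \frac nb-\frac n2\le\min\Bigl\{1,\,2-\frac2a\Bigr\}.
\end{equation}
For $(a,b)=(\kappa,p)$, this says precisely that $\kappa\ge\max\{\kappa_1,\kappa_3\}$. For the interpolated pair with $a=2$, it says that $\kappa\ge\kappa_2$. The resulting Lemma~\ref{lm:linear} gives the bound when applied to one approximate signal, and the strong convergence when applied to the difference of two.

The second application requires that the densities converge in $L^\kappa_tL^p_x$. No exponent has to be lowered for this: the set where $u(\cdot,t)$ is large has small measure, and hence carries little of the integral of $\mu^{-s}$ (Lemma~\ref{lm:mass}). This is why the borderline case comes at no extra cost.

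The remaining ingredients are not new. The solution concept and the treatment of $\ln(u+1)$ follow \cite{W15,W19,YF}; for earlier logarithmic estimates for equations with drift, see \cite{BOP}. The weighted H\"older inequality that produces $p$ is taken from \cite{YF}, and the idea of testing the difference of two signal equations from \cite[Lemma~4.5]{W19}. We approximate by means of a time delay, a classical device used for instance in \cite{CKN}, so that only the existence theory for scalar equations is needed. Apart from that theory, we rely only on standard inequalities and convergence theorems and on the Aubin--Lions lemma.

\section{The solution concept and approximate solutions}\label{sec:concept}

From now on, the hypotheses of Theorem~\ref{th:main} are in force, and
\[
  p\defs\frac{\kappa s}{s+1}\in(1,\kappa).
\]
For $T>0$ we let $Q_T\defs\Omega\times(0,T)$. The norms of $L^b(\Omega)$ and $L^a((0,T);L^b(\Omega))$ are denoted by $\|\cdot\|_b$ and $\|\cdot\|_{a,b}$, and $a'$ is the exponent conjugate to $a$. The following is \cite[Definition~2.1]{YF}, with the four gradient terms of the logarithmic inequality written as one product.

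\begin{defn}\label{def:sol}
Let $u\in L^1_{\loc}(\Ombar\times[0,\infty))$ and $v\in L^2_{\loc}([0,\infty);\W)$ be nonnegative, and write
\begin{equation}\label{eq:whg}
  w\defs\ln(u+1),\qquad h\defs\frac{u}{u+1}\nabla v,\qquad g\defs\frac{\lambda u-\mu u^\kappa}{u+1}.
\end{equation}
We call $(u,v)$ a \emph{global generalized solution} of \eqref{prob} if $\nabla w\in L^2_{\loc}(\Ombar\times[0,\infty))$, if
\begin{equation}\label{sol:mass}
  \intom u(\cdot,T)+\intT\mu u^\kappa\le\intom u_0+\intT\lambda u
  \qquad\text{for a.e.\ } T>0,
\end{equation}
if every nonnegative $\varphi\in C_c^\infty(\Ombar\times[0,\infty))$ satisfies
\begin{equation}\label{sol:log}
  -\intinf w\varphi_t-\intom\ln(u_0+1)\varphi(\cdot,0)
  \ge\intinf(\nabla w-h)\cdot(\varphi\nabla w-\nabla\varphi)+\intinf g\varphi,
\end{equation}
and if every $\varphi\in C_c^\infty(\Ombar\times[0,\infty))$ satisfies
\begin{equation}\label{sol:v}
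  -\intinf v\varphi_t-\intom v_0\varphi(\cdot,0)
  =-\intinf\nabla v\cdot\nabla\varphi+\intinf(u-v)\varphi.
\end{equation}
\end{defn}

To set up the approximation, we choose nonnegative $u_{0j},v_{0j}\in C_c^\infty(\Omega)$, $j\in\N$, and afterwards delays $\tau_j>0$ such that, as $j\to\infty$,
\begin{equation}\label{eq:data}
  \|u_{0j}-u_0\|_1\to0,\qquad
  \|v_{0j}-v_0\|_2\to0
  \qquad\text{and}\qquad
  \tau_j\bigl(1+\|u_{0j}\|_p^\kappa\bigr)\to0.
\end{equation}

\begin{lem}\label{lm:approx}
For each $j\in\N$ there are nonnegative $u_j,v_j\in C^{2,1}(\Ombar\times[0,\infty))$ which solve
\begin{equation}\label{prob:j}
  \begin{cases}
    u_{jt}=\Delta u_j-\nabla\cdot(u_j\nabla v_j)+\lambda u_j-\mu u_j^\kappa & \text{in } \Omega\times(0,\infty),\\
    v_{jt}=\Delta v_j-v_j+f_j & \text{in } \Omega\times(0,\infty),\\
    \partial_\nu u_j=\partial_\nu v_j=0 & \text{on } \partial\Omega\times(0,\infty),\\
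    u_j(\cdot,0)=u_{0j},\quad v_j(\cdot,0)=v_{0j} & \text{in } \Omega,
  \end{cases}
\end{equation}
where $f_j(\cdot,t)\defs u_j(\cdot,(t-\tau_j)_+)$.
\end{lem}

\begin{proof}
We use the following standard fact. If the vector field $A$ and the functions $c$, $d\ge0$ and $f\ge0$ are of class $C^{\beta,\beta/2}(\overline{Q_T})$, then the homogeneous Neumann problem for
\[
  z_t=\Delta z+A\cdot\nabla z+cz-dz^\kappa+f
\]
with a nonnegative initial datum in $C_c^\infty(\Omega)$ has exactly one nonnegative solution in $C^{2+\beta,1+\beta/2}(\overline{Q_T})$. This is Schauder theory \cite[Theorem~IV.5.3]{LSU} together with the method of sub- and supersolutions \cite[Chapter~2]{Pao}, applied to the ordered pair $0$ and $K\ure^{Kt}$ with large $K$.

For $T=\tau_j$, the function $f_j=u_{0j}$ is given on $\overline{Q_T}$. Whenever $0\le f_j\in C^{\beta,\beta/2}(\overline{Q_T})$ is known, the above fact provides first $v_j$ and then, with $A=-\nabla v_j$, $c=\lambda-\Delta v_j$ and $d=\mu$, also $u_j$ on $\overline{Q_T}$. This determines $0\le f_j\in C^{\beta,\beta/2}(\overline{Q_{T+\tau_j}})$, and we can repeat the procedure. By uniqueness, each step extends the previous one.
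\end{proof}

We define $w_j,h_j,g_j$ by \eqref{eq:whg} with $(u_j,v_j)$ in place of $(u,v)$. Since $\nabla u_j-u_j\nabla v_j=(u_j+1)(\nabla w_j-h_j)$, division of the first equation in \eqref{prob:j} by $u_j+1$ gives
\begin{equation}\label{eq:w}
  w_{jt}=\nabla\cdot(\nabla w_j-h_j)+(\nabla w_j-h_j)\cdot\nabla w_j+g_j,
\end{equation}
and we have $(\nabla w_j-h_j)\cdot\nu=0$ on $\partial\Omega$.

\section{A priori estimates}\label{sec:apriori}

We start with the mass balance. Besides two bounds, it shows that large values of $u_j$ contribute uniformly little to $\|u_j\|_{\kappa,p}$.

\begin{lem}\label{lm:mass}
Let $T>0$. Then $(\mu u_j^\kappa)_{j\in\N}$ is bounded in $L^1(Q_T)$, the sequences $(u_j)_{j\in\N}$ and $(f_j)_{j\in\N}$ are bounded with respect to both $\|\cdot\|_{\infty,1}$ and $\|\cdot\|_{\kappa,p}$, and
\begin{equation}\label{eq:tail}
  \sup_{j\in\N}\|(u_j-M)_+\|_{\kappa,p}\to0\qquad\text{as } M\to\infty.
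\end{equation}
\end{lem}

\begin{proof}
Integration of the first equation in \eqref{prob:j} yields
\begin{equation}\label{eq:mass}
  \intom u_j(\cdot,t)+\int_0^t\!\!\intom\mu u_j^\kappa=\intom u_{0j}+\int_0^t\!\!\intom\lambda u_j
  \qquad\text{for all } t\ge0.
\end{equation}
By Gr\"onwall's lemma, the left-hand side is at most $m\defs\ure^{T\|\lambda\|_\infty}\sup_j\|u_{0j}\|_1$ for $t\le T$. Since $\frac1p=\frac1{\kappa s}+\frac1\kappa$, H\"older's inequality for the product $u_j=\mu^{-1/\kappa}\cdot\mu^{1/\kappa}u_j$ shows that
\[
  \|(u_j(\cdot,t)-M)_+\|_p^\kappa
  \le\biggl(\int_{\{u_j(\cdot,t)>M\}}\mu^{-s}\biggr)^{\frac1s}\intom\mu u_j^\kappa(\cdot,t)
  \qquad\text{for all } M\ge0.
\]
We integrate this over $t\in(0,T)$. The choice $M=0$ bounds $\|u_j\|_{\kappa,p}$. For $M>0$ we have $|\{u_j(\cdot,t)>M\}|\le\frac mM$, and therefore
\[
  \|(u_j-M)_+\|_{\kappa,p}^\kappa\le m\sup_{E\subset\Omega,\ |E|\le m/M}\biggl(\int_E\mu^{-s}\biggr)^{\frac1s}.
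\]
As $\mu^{-s}\in L^1(\Omega)$, this proves \eqref{eq:tail}. Finally, $\|f_j\|_{\infty,1}\le m$ and $\|f_j\|_{\kappa,p}^\kappa\le\tau_j\|u_{0j}\|_p^\kappa+\|u_j\|_{\kappa,p}^\kappa$, which is bounded by \eqref{eq:data}.
\end{proof}

The next lemma contains all that we need about the signal equation. It is the only place where $\kappa_1$, $\kappa_2$ and $\kappa_3$ enter.

\begin{lem}\label{lm:linear}
Let $T>0$. There are $\theta\in(0,1]$ and $C>0$ such that
\begin{equation}\label{eq:linear}
  \|z\|_{L^2((0,T);\W)}\le\|z(\cdot,0)\|_2+C\,\|f\|_{\infty,1}^{1-\theta}\,\|f\|_{\kappa,p}^{\theta}
\end{equation}
whenever $z\in C^{2,1}(\overline{Q_T})$ satisfies $z_t=\Delta z-z+f$ in $Q_T$ and $\partial_\nu z=0$ on $\partial\Omega\times(0,T)$.
\end{lem}

\begin{proof}
For $\theta\in(0,1]$, define $a,b\in(1,\infty)$ by $\frac1a=\frac\theta\kappa$ and $\frac1b=1-\theta+\frac\theta p$. By H\"older's inequality,
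\begin{equation}\label{eq:interpol}
  \|f\|_{a,b}\le\|f\|_{\infty,1}^{1-\theta}\,\|f\|_{\kappa,p}^\theta.
\end{equation}
We first choose $\theta$ such that \eqref{cond:ab} holds. Inserting $\frac1p=\frac{s+1}{\kappa s}$, we see that
\[
  \frac np-\frac n2\le1\iff\kappa\ge\kappa_1
  \qquad\text{and}\qquad
  \frac np-\frac n2\le2-\frac2\kappa\iff\kappa\ge\kappa_3.
\]
The first of these is true by \eqref{cond:kappa}, so that $\theta=1$ works if $\kappa\ge\kappa_3$. Otherwise, $2-\frac2\kappa<\frac np-\frac n2\le1$ shows that $\kappa<2$, and \eqref{cond:kappa} requires $\kappa\ge\kappa_2=2+\frac1s-\frac2n$. Then $\theta=\frac\kappa2$ works, because it gives $a=2$ and $\frac nb-\frac n2=\frac n2(2+\frac1s-\kappa)\le1$.

According to \eqref{cond:ab}, the number $\sigma\defs(\frac n2-\frac n{b'})_+=(\frac nb-\frac n2)_+$ satisfies $\sigma\le1$ and $\sigma a'\le2$. Since $\sigma\le1$ and $b'<\infty$, the Gagliardo--Nirenberg inequality provides $c_1>0$ with
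\[
  \|\psi\|_{b'}\le c_1\|\psi\|_{\W}^\sigma\|\psi\|_2^{1-\sigma}\qquad\text{for all }\psi\in\W.
\]
Let $N\defs\max\{\|z\|_{\infty,2},\|z\|_{L^2((0,T);\W)}\}$. Because $\sigma a'\le2$, it follows that
\[
  \|z\|_{a',b'}\le c_1N^{1-\sigma}\biggl(\int_0^T\|z\|_{\W}^{\sigma a'}\biggr)^{\frac1{a'}}\le c_2N,
\]
where $c_2$ does not depend on $z$. Testing the equation with $z$, we thus obtain
\[
  \frac12\|z(\cdot,t)\|_2^2+\int_0^t\|z\|_{\W}^2
  =\frac12\|z(\cdot,0)\|_2^2+\int_0^t\!\!\intom fz
  \le\Bigl(\frac12\|z(\cdot,0)\|_2+c_2\|f\|_{a,b}\Bigr)N
\]
for all $t\in[0,T]$. The supremum of the left-hand side is at least $\frac12N^2$. Hence $N\le\|z(\cdot,0)\|_2+2c_2\|f\|_{a,b}$, and \eqref{eq:interpol} completes the proof.
\end{proof}

Now that the drift is bounded in $L^2$, the logarithmic equation \eqref{eq:w} provides a pointwise limit of the densities.

\begin{lem}\label{lm:compact}
For every $T>0$, the sequence $(g_j)_{j\in\N}$ is bounded in $L^{\kappa'}(Q_T)$. Moreover, there is a measurable $u\colon\Omega\times(0,\infty)\to[0,\infty)$ such that, along a subsequence,
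\begin{alignat}{2}
  u_j&\to u &\qquad&\text{a.e.\ in } \Omega\times(0,\infty),\label{conv:ae}\\
  w_j&\rightharpoonup\ln(u+1) &&\text{in } L^2((0,T);\W)\text{ for all } T>0.\label{conv:w}
\end{alignat}
\end{lem}

\begin{proof}
Fix $T>0$. The first claim follows from Lemma~\ref{lm:mass} and
\[
  |g_j|\le|\lambda|+\mu u_j^{\kappa-1}\le\|\lambda\|_\infty+\|\mu\|_\infty^{1/\kappa}(\mu u_j^\kappa)^{1/\kappa'}.
\]
Since $|h_j|\le|\nabla v_j|$, Lemma~\ref{lm:linear} for $z=v_j$ combines with Lemma~\ref{lm:mass} and \eqref{eq:data} to bound $(h_j)$ in $L^2(Q_T)$. Integrating \eqref{eq:w} over $Q_T$ and using $0\le w_j\le u_j$ and Young's inequality, we find
\[
  \frac12\intT|\nabla w_j|^2\le\|u_j\|_{\infty,1}+\frac12\intT|h_j|^2+\intT|g_j|.
\]
Together with $\|w_j\|_{\infty,1}\le\|u_j\|_{\infty,1}$ and Poincar\'e's inequality, this bounds $(w_j)$ in $L^2((0,T);\W)$. Again by \eqref{eq:w},
\[
  \int_0^T\|w_{jt}\|_{(C^1(\Ombar))^*}\le\intT\Bigl(|\nabla w_j-h_j|\,\bigl(1+|\nabla w_j|\bigr)+|g_j|\Bigr),
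\]
which is therefore bounded as well.

The Aubin--Lions lemma \cite[Corollary~4]{Simon} states that for Banach spaces $X\hookrightarrow B\hookrightarrow Y$ with a compact first embedding, a bounded subset of $L^2((0,T);X)$ whose time derivatives are bounded in $L^1((0,T);Y)$ is relatively compact in $L^2((0,T);B)$. Thus $(w_j)$ is relatively compact in $L^2(Q_T)$. A diagonal subsequence converges to some $w\ge0$ a.e.\ in $\Omega\times(0,\infty)$ and weakly in $L^2((0,T);\W)$ for all $T>0$, and we let $u\defs\ure^w-1$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We pass to the subsequence from Lemma~\ref{lm:compact} without relabeling. In the product $h_j\cdot\nabla w_j$, the second factor is only known to converge weakly, so the first has to converge strongly. A second application of Lemma~\ref{lm:linear} ensures this.

\begin{lem}\label{lm:strong}
There is a nonnegative $v\in L^2_{\loc}([0,\infty);\W)$ such that, with $h$ and $g$ as in \eqref{eq:whg} and for all $T>0$,
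\begin{alignat}{2}
  u_j\to u\quad\text{and}\quad f_j&\to u &\qquad&\text{in } L^\kappa((0,T);L^p(\Omega)),\label{conv:u}\\
  v_j&\to v &&\text{in } L^2((0,T);\W),\label{conv:v}\\
  h_j&\to h &&\text{in } L^2(Q_T),\label{conv:h}\\
  g_j&\to g &&\text{in } L^1(Q_T).\label{conv:g}
\end{alignat}
\end{lem}

\begin{proof}
We split $u_j=\min\{u_j,M\}+(u_j-M)_+$. For fixed $M$, the first summand converges with respect to $\|\cdot\|_{\kappa,p}$ by \eqref{conv:ae} and dominated convergence. The second is uniformly small for large $M$ by \eqref{eq:tail}. Hence $(u_j)$ is a Cauchy sequence in this norm, and its limit must be $u$. Extending $u$ by zero to negative times, we infer from \eqref{eq:data} and the continuity of translations that also
\[
  \|f_j-u\|_{\kappa,p}\le\tau_j^{1/\kappa}\|u_{0j}\|_p+\|u_j-u\|_{\kappa,p}+\|u(\cdot,\cdot-\tau_j)-u\|_{\kappa,p}\to0.
\]
Next, we apply Lemma~\ref{lm:linear} to $z=v_j-v_k$ and $f=f_j-f_k$. As $\|f_j-f_k\|_{\infty,1}$ is bounded and $\theta>0$, it follows from \eqref{eq:data} and \eqref{conv:u} that $(v_j)$ is a Cauchy sequence in $L^2((0,T);\W)$ for each $T>0$. This defines $v\ge0$ and proves \eqref{conv:v}. Now
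\[
  |h_j-h|\le|\nabla v_j-\nabla v|+\Bigl|\frac{u_j}{u_j+1}-\frac{u}{u+1}\Bigr|\,|\nabla v|
\]
yields \eqref{conv:h} by dominated convergence. Finally, $g_j\to g$ a.e.\ and $(g_j)$ is bounded in $L^{\kappa'}(Q_T)$ with $\kappa'>1$, so that Vitali's theorem gives \eqref{conv:g}.
\end{proof}

It remains to let $j\to\infty$ in the equations.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The functions $u$ and $v$ from Lemmas~\ref{lm:compact} and~\ref{lm:strong} are nonnegative, and by \eqref{conv:w}, \eqref{conv:u} and \eqref{conv:v} they have the regularity required in Definition~\ref{def:sol}.

The identity \eqref{sol:v} follows from the weak form of the second equation in \eqref{prob:j} by \eqref{eq:data}, \eqref{conv:u} and \eqref{conv:v}.

For a.e.\ $T>0$, we have $u_j(\cdot,T)\to u(\cdot,T)$ a.e.\ in $\Omega$ by \eqref{conv:ae} and Fubini's theorem. Take $t=T$ in \eqref{eq:mass}. The right-hand side converges by \eqref{eq:data} and \eqref{conv:u}, and Fatou's lemma on the left-hand side gives \eqref{sol:mass}.

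Lastly, let $0\le\varphi\in C_c^\infty(\Ombar\times[0,\infty))$. Testing \eqref{eq:w} with $\varphi$, we obtain
\begin{align*}
  &-\intinf w_j\varphi_t-\intom\ln(u_{0j}+1)\varphi(\cdot,0)\\
  &\qquad=\intinf|\nabla w_j|^2\varphi
   -\intinf(h_j\cdot\nabla w_j)\varphi
   -\intinf(\nabla w_j-h_j)\cdot\nabla\varphi
   +\intinf g_j\varphi.
\end{align*}
By \eqref{conv:w}, \eqref{conv:h}, \eqref{conv:g} and $|\ln(u_{0j}+1)-\ln(u_0+1)|\le|u_{0j}-u_0|$, each term except the first on the right converges to its counterpart for $(u,v)$. For that term, weak lower semicontinuity gives
\[
  \liminf_{j\to\infty}\intinf|\nabla w_j|^2\varphi\ge\intinf|\nabla w|^2\varphi.
\]
This proves \eqref{sol:log}.
\end{proof}

\end{document}
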